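\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pom}{\partial\Omega}
\newcommand{\Nt}{\widetilde{\mathcal N}}
\newcommand{\Car}{\mathscr C}
\newcommand{\M}{\mathcal M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bC}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
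\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the approximation theorem]{From the Poisson problem to the Dirichlet problem: A short proof of the approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^{n+1}$, $n\geq2$, be a bounded corkscrew domain with Ahlfors regular boundary, and let $L=-\dv A\nabla$ be a real elliptic operator whose $L^p$ Dirichlet problem is solvable. Mourgoglou and Poggi proved that each solution of that problem is a weak-$*$ limit, in the non-tangential space $\bN_{2,p}$, of solutions to $Lw=-\dv F$ with zero boundary values and with $F$ bounded in the Carleson space $\bC_{2,p}$. We give a short proof. Up to a uniformly small error, the approximating solutions are written down explicitly from a smooth function cut off to a thin boundary layer. The proof uses neither Varopoulos extensions nor the $L^p$ theory of the Poisson problem. The same boundary layer estimate gives a short proof of their identity $(\bN_{r,p})^*=\bC_{r',p'}\oplus L^{p'}(\pom)$.
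\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The data of an elliptic equation can be placed on the boundary of the domain or in its interior. For $L=-\dv A\nabla$, the first choice gives the Dirichlet problem
\begin{equation}\label{eq.dirichlet}
\left\{\begin{aligned}Lu&=0&&\text{in }\Omega,\\ u&=g&&\text{on }\pom,\end{aligned}\right.
\end{equation}
and the second gives the Poisson problem
\begin{equation}\label{eq.poisson}
\left\{\begin{aligned}Lw&=-\dv F&&\text{in }\Omega,\\ w&=0&&\text{on }\pom.\end{aligned}\right.
\end{equation}
Mourgoglou, Poggi and Tolsa \cite{MPT} showed, on very rough domains, that \eqref{eq.dirichlet} is solvable with non-tangential estimates for all $g\in L^p(\pom)$ exactly when \eqref{eq.poisson} is solvable with such estimates for all $F$ in a Carleson space $\bC_{2,p}$. Mourgoglou and Poggi \cite{MP} then linked the individual solutions of the two problems. The purpose of this note is to give a simpler proof of their result, which we now state. The notation is explained in Section \ref{sec.prelim}.

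\begin{theorem}[Approximation Theorem, {\cite[Theorem 1.3]{MP}}]\label{thm.approx}
Let $n\geq2$ and $1<p<\infty$. Suppose that $\Omega\subset\R^{n+1}$ is a bounded corkscrew domain with $n$-Ahlfors regular boundary, that $A$ is a real, bounded, measurable, elliptic matrix, possibly non-symmetric, and that $(\mathrm D^L_p)$ is solvable. Given $g\in L^p(\pom,\sigma)$, denote by $u\in\bN_{2,p}\cap W^{1,2}_{\loc}(\Omega)$ the solution of \eqref{eq.dirichlet}. Then one can find vector fields $F_j\in C_c^\infty(\Omega)^{n+1}$, $j\geq1$, for which the following hold.
\begin{enumerate}[(i)]
\item $\|F_j\|_{\bC_{2,p}}\leq C\|g\|_{L^p(\pom,\sigma)}$, where $C$ depends only on $n$, $p$, ellipticity and the Ahlfors regularity constant.
\item The solutions $w_j\in W_0^{1,2}(\Omega)$ of \eqref{eq.poisson} with $F=F_j$ converge to $u$
\begin{enumerate}[(a)]
\item in $C^\beta_{\loc}(\Omega)$, for some $\beta\in(0,1)$;
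\item in $W^{1,2}_{\loc}(\Omega)$;
\item weak-$*$ in $\bN_{2,p}$. If $g\neq0$, they do not converge to $u$ weakly in $\bN_{2,p}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The dependence of $C$ on the fixed exponent $p$ is left implicit in \cite{MP}. It cannot be removed; see Remark \ref{rm.p}.

The proof, given in Section \ref{sec.approx}, rests on two observations. First, if $\Phi$ is Lipschitz and $v$ solves the Dirichlet problem with the boundary values of $\Phi$, then $v-\Phi$ solves \eqref{eq.poisson} with $F=-A\nabla\Phi$. So the difference between the two solutions is $\Phi$ itself, and it tends to zero weak-$*$ if it stays bounded while its support shrinks to the boundary. Second, if $\Phi$ is \emph{any} Lipschitz function $G$ cut off to the layer $\{\dist(\cdot,\pom)<\ep\}$, then the Carleson norm of $\nabla\Phi$ is controlled by $\|G\|_{L^p(\pom)}$ plus a multiple of $\ep\operatorname{Lip}(G)$. We may choose $\ep$ after $G$, so the last term is harmless and no special extension of $g$ is needed.

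The same boundary layer also gives the second main result of \cite{MP}, which addresses a question of Hyt\"onen and Ros\'en \cite{HR}.

\begin{theorem}[The dual of $\bN_{r,p}$, {\cite[Theorem 1.8]{MP}}]\label{thm.dual}
Let $n\geq2$, $1\leq r<\infty$ and $1<p<\infty$. Suppose that $\Omega\subset\R^{n+1}$ is a corkscrew domain with $n$-Ahlfors regular boundary, and that $\Omega$ is bounded or $\pom$ is unbounded. Then each pair $(F,g)\in\bC_{r',p'}\times L^{p'}(\pom,\sigma)$ defines an element of $(\bN_{r,p})^*$ by
\begin{equation}\label{eq.rep}
T(u)=\int_\Omega uF\,dm+\int_{\pom}ug\,d\sigma,
\end{equation}
and each element of $(\bN_{r,p})^*$ comes from exactly one such pair.
\end{theorem}

\subsection{Further remarks}
The proof of Theorem \ref{thm.approx} in \cite{MP} cuts off the Varopoulos extension constructed by Mourgoglou and Zacharopoulos \cite{MZ}. It then tests against solutions of the adjoint Poisson problem by means of a conormal derivative, and it uses the solvability of both the Poisson--Dirichlet and the Poisson--regularity problems from \cite{MPT}. The Neumann analogues obtained since by Mourgoglou, Poggi and Ulmer \cite{MPU} are also based on Varopoulos extensions.

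None of these tools appears below. We use the Hardy--Littlewood maximal theorem, textbook estimates for weak solutions, and Carleson's inequality, which is already needed to define the weak-$*$ topology. Theorem \ref{thm.dual} also needs the known converse of that inequality. Both are proved in Appendix \ref{sec.app}.

Several ideas are borrowed. Data of the form $-A\nabla(\text{cutoff}\times\text{extension})$ come from \cite{MP}, as does the use of the trace to rule out weak convergence. It is also noticed there that the difference of two of the resulting Poisson solutions is explicit. Cutting off a Lipschitz approximation in a layer much thinner than its scale of oscillation is the basic step in Gagliardo's extension of $L^1$ boundary data \cite{Ga}; see \cite{Ma} for a version in metric spaces. Our contribution is to see that one such layer suffices, and that an explicit formula and the maximum principle can replace the $L^p$ theory of \eqref{eq.poisson}.

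\subsection{Outline}
Section \ref{sec.prelim} contains the definitions, the classical facts we quote, and the boundary layer lemma. Theorem \ref{thm.dual} is proved in Section \ref{sec.dual} and Theorem \ref{thm.approx} in Section \ref{sec.approx}. These two sections are independent of each other.

\section{Preliminaries}\label{sec.prelim}

A domain is a non-empty open set $\Omega\subsetneq\R^{n+1}$, not necessarily connected. We always assume that $\Omega$ is bounded or that $\pom$ is unbounded. Lebesgue measure is denoted by $m$, the measure $\mathcal H^n|_{\pom}$ by $\sigma$, and the norm of $L^p(\pom,\sigma)$ by $\|\cdot\|_p$. Primes on exponents denote H\"older conjugates. We put
\[
\delta(x)=\dist(x,\pom),\qquad\Sigma(x,t)=B(x,t)\cap\pom,
\]
and $\hat x$ is a point of $\pom$ nearest to $x$. Note that $\delta\leq\diam\pom$ in $\Omega$.

The boundary is \emph{$n$-Ahlfors regular} if $C_0^{-1}t^n\leq\sigma(\Sigma(\xi,t))\leq C_0t^n$ for all $\xi\in\pom$ and $0<t\leq\diam\pom$. We call $\Omega$ a \emph{corkscrew domain} if there is $c\in(0,1)$ such that $B(\xi,t)\cap\Omega$ contains a ball of radius $ct$ whenever $\xi\in\pom$ and $0<t<2\diam\Omega$. Both conditions are in force from now on. In particular, the maximal operator
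\[
\M h(\xi)=\sup_{t>0}t^{-n}\int_{\Sigma(\xi,t)}|h|\,d\sigma
\]
is bounded on $L^p(\sigma)$ for $1<p<\infty$, with norm depending only on $n$, $C_0$ and $p$.

\subsection{Maximal functions and Carleson functionals}
Fix $\hat c\in(0,\frac12]$ and set $B_x=B(x,\hat c\,\delta(x))$, so that $\frac12\delta(x)\leq\delta\leq\frac32\delta(x)$ on $B_x$. For $1\leq r\leq\infty$, let
\[
W_rf(x)=m(B_x)^{-1/r}\|f\|_{L^r(B_x)}.
\]
Given an aperture $\alpha>0$ and $\xi\in\pom$, let $\gamma(\xi)=\{x\in\Omega:|x-\xi|<(1+\alpha)\delta(x)\}$ and
\[
\mathcal N_\alpha f(\xi)=\sup_{\gamma(\xi)}|f|,\qquad
\Nt_rf=\mathcal N_\alpha(W_rf),\qquad
\Car_rf(\xi)=\sup_{t>0}t^{-n}\int_{B(\xi,t)\cap\Omega}W_rf\,dm.
\]
Clearly $\Nt_rf\leq\mathcal N_{2\alpha+2}f$. A point $x\in\Omega$ lies in $\gamma(\zeta)$ for every $\zeta\in\Sigma(\hat x,\alpha\delta(x))$. Averaging over these $\zeta$ gives
\begin{equation}\label{eq.aperture}
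|f(x)|\lesssim\delta(x)^{-n/p}\|\mathcal N_\alpha f\|_p,\qquad
\mathcal N_{\alpha_1}f\lesssim_{\alpha,\alpha_1}\M(\mathcal N_\alpha f)\quad(\alpha_1>0).
\end{equation}
Thus all apertures give equivalent $L^p$ norms, and we fix $\alpha\geq1/c>1$. By the corkscrew condition, every $\xi\in\pom$ then lies in the closure of $\gamma(\xi)$.

\begin{definition}[The spaces $\bN_{r,p}$ and $\bC_{r,p}$]
Let $1\leq r<\infty$ and $1<p<\infty$. As in \cite{MP}, $\bN_{r,p}$ is the completion of $C_c(\overline\Omega)$ in the norm $\|\Nt_r(\cdot)\|_p$, and $\bC_{r,p}$ is the completion of $C_c(\Omega)$ in the norm $\|\Car_r(\cdot)\|_p$. Both are regarded as subspaces of $L^r_{\loc}(\Omega)$. By $\bC_{\infty,p}$ we mean the space of all $f\in L^\infty_{\loc}(\Omega)$ with $\Car_\infty f\in L^p(\sigma)$.
\end{definition}

The last space matters only for the case $r=1$ of Theorem \ref{thm.dual}. That case must be read in this way: the completion of $C_c(\Omega)$ would contain only continuous functions, whereas the indicator of a small interior ball defines a functional on $\bN_{1,p}$.

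By \eqref{eq.aperture}, convergence in $\bN_{r,p}$ implies convergence in $L^r_{\loc}(\Omega)$. For $u\in C_c(\overline\Omega)$ we have $|u|\leq\Nt_ru$ on $\pom$. Hence restriction to the boundary extends to a linear \emph{trace} on $\bN_{r,p}$, with
\begin{equation}\label{eq.trace}
\|u|_{\pom}\|_p\leq\|u\|_{\bN_{r,p}}.
\end{equation}
If $f$ is supported in a compact set $K\subset\Omega$, then $W_rf$ is bounded by $C_K\|f\|_{L^r(\Omega)}$ and vanishes outside a compact subset of $\Omega$ determined by $K$. It follows that
\begin{equation}\label{eq.local}
\|\Nt_rf\|_p+\|\Car_rf\|_p\leq C_K\|f\|_{L^r(\Omega)}.
\end{equation}

The next result is due to Hyt\"onen and Ros\'en \cite{HR} in the half-space. For our domains and $r>1$, see \cite[Section 2]{MPT}. A proof is included in Appendix \ref{sec.app}.

\begin{proposition}[Carleson duality]\label{prop.duality}
Let $1\leq r<\infty$, $1<p<\infty$ and $H\in L^{r'}_{\loc}(\Omega)$.
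\begin{enumerate}[(a)]
\item For every $u\in L^r_{\loc}(\Omega)$, we have $\int_\Omega|uH|\,dm\lesssim\|\Nt_ru\|_p\|\Car_{r'}H\|_{p'}$.
\item If $|\int_\Omega uH\,dm|\leq\|u\|_{\bN_{r,p}}$ for all $u\in C_c(\Omega)$, then $H\in\bC_{r',p'}$ and $\|H\|_{\bC_{r',p'}}\lesssim1$.
\end{enumerate}
\end{proposition}

As in \cite{MP}, \emph{weak-$*$ convergence} $w_j\to u$ in $\bN_{2,p}$ means that $\int_\Omega(w_j-u)H\,dm\to0$ for every $H\in\bC_{2,p'}$.

\subsection{Elliptic preliminaries}\label{sec.pde}
In this subsection $\Omega$ is bounded. The matrix $A$ satisfies $A(x)z\cdot z\geq\lambda|z|^2$ and $|A(x)z|\leq\lambda^{-1}|z|$ for some $\lambda>0$. For $F\in L^\infty(\Omega)^{n+1}$, let $SF\in W_0^{1,2}(\Omega)$ be the Lax--Milgram solution of \eqref{eq.poisson}. We quote two classical facts.
\begin{enumerate}[(E1)]
\item The function $SF$ is continuous on $\overline\Omega$, vanishes on $\pom$, and satisfies
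\[
\sup_\Omega|SF|\leq C(n,\lambda,m(\Omega))\,\|F\|_{L^{n+2}(\Omega)}.
\]
\item There is $\beta=\beta(n,\lambda)\in(0,1)$ such that, if $Lv=0$ in a ball $2B\subset\Omega$, then
\[
\|v\|_{C^\beta(B)}+\|v\|_{W^{1,2}(B)}\leq C(n,\lambda,B)\,\|v\|_{L^2(2B)}.
\]
\end{enumerate}
The bound in (E1) is Stampacchia's maximum principle \cite[Theorem 8.16]{GT}, and the continuity is Wiener's criterion \cite[Section 8.10]{GT}. The criterion applies because $\sigma|_{\Sigma(\xi,t)}$ has mass $\approx t^n$ and Newtonian potential $\lesssim t$, so that $\Sigma(\xi,t)$ has capacity $\gtrsim t^{n-1}$. Fact (E2) is the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} together with Caccioppoli's inequality.

\begin{definition}[The problem $(\mathrm D_p^L)$]
For $g\in C(\pom)$, let $u_g\in C(\overline\Omega)\cap W^{1,2}_{\loc}(\Omega)$ be the solution of \eqref{eq.dirichlet}. The problem $(\mathrm D_p^L)$ is \emph{solvable} if $\|\mathcal N_\alpha u_g\|_p\leq C\|g\|_p$, with $C$ independent of $g$.
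\end{definition}

In that case $g\mapsto u_g$ extends to a bounded linear map from $L^p(\sigma)$ to $\bN_{2,p}$. By (E2) and \eqref{eq.trace}, for each $g\in L^p(\sigma)$ the function $u_g$ lies in $W^{1,2}_{\loc}(\Omega)$, solves $Lu_g=0$ and has trace $g$. This is the solution $u$ in Theorem \ref{thm.approx}.

\subsection{A boundary layer lemma}
Set $\kappa=2\alpha+3$.

\begin{lemma}\label{lm.layer}
Let $0<\ep\leq\diam\pom$, and let $f$ be a measurable function or vector field on $\Omega$ that vanishes where $\delta\geq\ep$. Suppose that $h\geq0$ is measurable on $\pom$ and that
\[
|f(y)|\leq h(\xi)\qquad\text{whenever }y\in\Omega,\ \xi\in\pom,\ |y-\xi|<\kappa\ep.
\]
Then for every $1\leq r\leq\infty$,
\[
\Nt_rf\leq h\qquad\text{and}\qquad\Car_rf\leq C(n,C_0)\,\ep\,\M h\qquad\text{on }\pom.
\]
\end{lemma}

\begin{proof}
Fix $\xi\in\pom$. Only points $x$ with $\delta(x)<2\ep$ matter, since $W_rf(x)=0$ otherwise. If such an $x$ lies in $\gamma(\xi)$, then $B_x\subset B(\xi,\kappa\ep)$. This proves the first bound.

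For the second, fix $t>0$ and put $s=\min\{t,\ep\}$. If $x\in B(\xi,t)\cap\Omega$ and $\delta(x)<2\ep$, then $\delta(x)<2s$. So $\Sigma(x,3s)$ contains $\Sigma(\hat x,s)$ and has measure at least $C_0^{-1}s^n$. Each $\zeta\in\Sigma(x,3s)$ satisfies $B_x\subset B(\zeta,4\ep)$, whence $W_rf(x)\leq h(\zeta)$. Averaging in $\zeta$ and using Fubini's theorem,
\[
\int_{B(\xi,t)\cap\Omega}W_rf\,dm
\leq\frac{C_0}{s^n}\int_{B(\xi,t)}\int_{\Sigma(x,3s)}h\,d\sigma\,dm(x)
\lesssim s\int_{\Sigma(\xi,4t)}h\,d\sigma
\lesssim\ep\,t^n\M h(\xi).\qedhere
\]
\end{proof}

\section{The dual of $\bN_{r,p}$}\label{sec.dual}

\begin{proof}[Proof of Theorem \ref{thm.dual}]
Formula \eqref{eq.rep} defines a bounded functional, by Proposition \ref{prop.duality}(a) and \eqref{eq.trace}. Conversely, let $T\in(\bN_{r,p})^*$.

\textbf{The interior part.} Let $U$ be open with compact closure in $\Omega$. By \eqref{eq.local}, $T$ is bounded on $C_c(U)$ for the $L^r$ norm, so it is represented there by a unique element of $L^{r'}(U)$. These elements patch together to a unique $F\in L^{r'}_{\loc}(\Omega)$ with $T(u)=\int_\Omega uF\,dm$ for all $u\in C_c(\Omega)$. Proposition \ref{prop.duality}(b) gives $F\in\bC_{r',p'}$. Therefore
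\[
T_0(u):=T(u)-\int_\Omega uF\,dm
\]
is a bounded functional on $\bN_{r,p}$ that vanishes on $C_c(\Omega)$.

\textbf{The boundary part.} Let $u\in C_c(\overline\Omega)$ and $\eta_\ep=\min\{1,(2-2\delta/\ep)_+\}$. Since $u-\eta_\ep u\in C_c(\Omega)$, the first bound in Lemma \ref{lm.layer} gives, for small $\ep$,
\[
|T_0(u)|=|T_0(\eta_\ep u)|\leq\|T_0\|\,\|h_\ep\|_p,\qquad
h_\ep(\xi):=\sup_{\overline\Omega\cap B(\xi,\kappa\ep)}|u|.
\]
The functions $h_\ep$ are bounded, have bounded support, and decrease to $|u|$ on $\pom$ as $\ep\downarrow0$. Hence $|T_0(u)|\leq\|T_0\|\,\|u|_{\pom}\|_p$. The restrictions $u|_{\pom}$ are dense in $L^p(\sigma)$, so there is a unique $g\in L^{p'}(\sigma)$ with $T_0(u)=\int_{\pom}ug\,d\sigma$ for all $u\in C_c(\overline\Omega)$. By density, \eqref{eq.rep} holds on all of $\bN_{r,p}$. Both $F$ and $g$ were uniquely determined by $T$.
\end{proof}

\section{Proof of the Approximation Theorem}\label{sec.approx}

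\begin{proof}[Proof of Theorem \ref{thm.approx}]
If $g=0$, take $F_j=0$. Assume from now on that $g\neq0$.

\textbf{Part 1. The data, and proof of (i).} Choose $G_j\in C_c^\infty(\R^{n+1})$ whose restrictions $g_j=G_j|_{\pom}$ converge to $g$ in $L^p(\sigma)$ and satisfy $\|g_j\|_p\leq2\|g\|_p$. Let $\Lambda_j=\sup|\nabla G_j|$. Since $\sigma(\pom)<\infty$, we can pick $0<\ep_j\leq j^{-1}\diam\pom$ so small that
\begin{equation}\label{eq.h}
h_j:=|g_j|+(\kappa+2)\Lambda_j\ep_j\qquad\text{satisfies}\qquad\|h_j\|_p\leq\|g_j\|_p+j^{-1}\|g\|_p\leq3\|g\|_p.
\end{equation}
Define
\[
\Phi_j=(1-2\delta/\ep_j)_+\,G_j,\qquad V_j=-A\nabla\Phi_j,
\]
with $V_j=0$ on the null set where $\delta$ or $\Phi_j$ is not differentiable. The function $\Phi_j$ is Lipschitz on $\overline\Omega$, equals $g_j$ on $\pom$, and vanishes where $\delta\geq\ep_j/2$. We have $|\Phi_j|\leq|G_j|$ and $\lambda|V_j|\leq2|G_j|/\ep_j+\Lambda_j$. Consequently, for $y\in\Omega$ and $\xi\in\pom$,
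\begin{equation}\label{eq.pointwise}
|\Phi_j(y)|\leq h_j(\xi)\quad\text{and}\quad|V_j(y)|\leq\frac{2h_j(\xi)}{\lambda\ep_j}\qquad\text{if }|y-\xi|<(\kappa+1)\ep_j.
\end{equation}

Let $\rho_s\geq0$ be a standard mollifier supported in $B(0,s)$, where $0<s<\ep_j/2$, and put
\[
F_j=\rho_s*\big(V_j\one_{\Omega\cap\{\delta>2s\}}\big).
\]
This field is smooth and compactly supported in $\Omega\cap\{\delta<\ep_j\}$, and it tends to $V_j$ in $L^{n+2}(\Omega)$ as $s\to0$. By (E1), we can fix $s$ so that
\begin{equation}\label{eq.error}
\sup_\Omega|S(F_j-V_j)|\leq1/j.
\end{equation}
By \eqref{eq.pointwise}, $|F_j(y)|\leq2h_j(\xi)/(\lambda\ep_j)$ whenever $|y-\xi|<\kappa\ep_j$. Lemma \ref{lm.layer}, applied to $\Phi_j$ and to $F_j$, now gives
\begin{equation}\label{eq.bounds}
\Nt_2\Phi_j\leq h_j,\qquad\Car_2F_j\leq C(n,C_0)\,\lambda^{-1}\M h_j.
\end{equation}
Statement (i) follows from \eqref{eq.h} and the maximal theorem.

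\textbf{Part 2. The solutions, and proof of (ii).} The function $u_j:=\Phi_j+SV_j$ satisfies $Lu_j=0$ by the definition of $V_j$. By (E1), it is continuous on $\overline\Omega$ with boundary values $g_j$. So $u_j=u_{g_j}$, and the solvability of $(\mathrm D_p^L)$ gives $u_j\to u$ in $\bN_{2,p}$. Since $w_j=SF_j=u_j-\Phi_j+S(F_j-V_j)$, we obtain
\begin{equation}\label{eq.key}
w_j-u=R_j-\Phi_j,\qquad\text{where}\quad R_j:=(u_j-u)+S(F_j-V_j)\longrightarrow0\quad\text{in }\bN_{2,p}.
\end{equation}
Here we used \eqref{eq.error} and $\sigma(\pom)<\infty$.

\emph{Proof of (a) and (b).} Let $B$ be a ball with $\overline{2B}\subset\Omega$. For large $j$, both $\Phi_j$ and $F_j$ vanish on $2B$. On that ball, $w_j-u=R_j$ therefore solves the homogeneous equation and tends to $0$ in $L^2$. By (E2), it tends to $0$ in $C^\beta(B)$ and in $W^{1,2}(B)$.

\emph{Proof of (c).} Let $H\in\bC_{2,p'}$ and $H_0\in C_c(\Omega)$. For large $j$ we have $\Phi_jH_0=0$. So \eqref{eq.key}, Proposition \ref{prop.duality}(a), \eqref{eq.bounds} and \eqref{eq.h} give
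\[
\limsup_{j\to\infty}\Big|\int_\Omega(w_j-u)H\,dm\Big|
=\limsup_{j\to\infty}\Big|\int_\Omega\Phi_j(H-H_0)\,dm\Big|
\lesssim\|g\|_p\,\|H-H_0\|_{\bC_{2,p'}}.
\]
The right side can be made arbitrarily small, because $C_c(\Omega)$ is dense in $\bC_{2,p'}$. Thus $w_j\to u$ weak-$*$.

Finally, each $w_j$ has trace $0$ by (E1), while $u$ has trace $g\neq0$. The kernel of the trace is a closed subspace of $\bN_{2,p}$ by \eqref{eq.trace}, so it is weakly closed. Hence $w_j$ does not converge to $u$ weakly.
\end{proof}

\begin{remark}
The proof gives slightly more. First, Lemma \ref{lm.layer} holds for every $r$, so the same sequence satisfies (i) in $\bC_{r,p}$ for all $1\leq r\leq\infty$, with the same constant; compare \cite[Remark 4.1]{MP}. Second, \eqref{eq.trace}, \eqref{eq.key} and \eqref{eq.bounds} give
\[
\|g\|_p\leq\|w_j-u\|_{\bN_{2,p}}\leq\|h_j\|_p+o(1)\leq\|g\|_p+o(1).
\]
So $\|w_j-u\|_{\bN_{2,p}}\to\|g\|_p$. By \eqref{eq.trace}, no function with zero trace is at a smaller distance than $\|g\|_p$ from $u$.
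\end{remark}

\begin{remark}[The constant in (i) must depend on $p$]\label{rm.p}
Let $L=-\Delta$ on the unit ball, where $(\mathrm D_p^L)$ is solvable for all $1<p<\infty$. Let $g\geq0$ be smooth, and let $F_j$ be any sequence satisfying (i) and (ii). Given $\xi\in\pom$ and $t>0$, take a smooth $\psi$ with $\one_{B(\xi,t)}\leq\psi\leq\one_{B(\xi,2t)}$ and $|\nabla\psi|\lesssim1/t$, and set $v=(1-|x|^2)\psi$. The bounded function $\Delta v$ lies in $\bC_{2,p'}$, so Green's formula gives
\[
\int_\Omega F_j\cdot\nabla v\,dm=-\int_\Omega w_j\Delta v\,dm\longrightarrow-\int_\Omega u\,\Delta v\,dm=2\int_{\pom}g\psi\,d\sigma.
\]
Since $|\nabla v|\lesssim\one_{B(\xi,2t)}$ in $\Omega$, the left side is $\lesssim t^n\Car_2F_j(\xi)$ by \eqref{eq.fubini} below. Hence $\M g\lesssim\liminf_j\Car_2F_j$. Fatou's lemma then yields $\|\M g\|_p\lesssim C\|g\|_p$, with $C$ as in (i) and an implicit constant independent of $p$. If $C$ stayed bounded as $p\downarrow1$, we would get $\|\M g\|_1\lesssim\|g\|_1$ for all smooth $g\geq0$, which is false.
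\end{remark}

\appendix
\section{Proof of the Carleson duality}\label{sec.app}

The arguments here are the standard ones for tent spaces; compare \cite{CMS,HR}. Only part (a) is used in the proof of Theorem \ref{thm.approx}.

\begin{proof}[Proof of Proposition \ref{prop.duality}]
\textbf{Proof of (a).} If $|x-y|<\hat c\,\delta(y)/2$, then $y\in B_x$ and $\delta(x)\approx\delta(y)$. So Fubini's theorem gives
\begin{equation}\label{eq.fubini}
\int_{B(\xi,t)\cap\Omega}|f|\,dm\lesssim\int_{B(\xi,2t)\cap\Omega}W_1f\,dm,\qquad\xi\in\pom,\ t>0.
\end{equation}
Letting $t\to\infty$ and using H\"older's inequality, $\int_\Omega|uH|\,dm\lesssim\int_\Omega W_ru\,d\mu$, where $d\mu=\one_\Omega W_{r'}H\,dm$.

Let $\tau>0$, and let $K$ be a compact subset of $\{W_ru>\tau\}$. By Vitali's lemma, there are points $x_i\in K$ such that the balls $B_i=B(\hat x_i,2\delta(x_i))$ are disjoint and their triples cover $K$. For $\zeta\in\Sigma_i:=\Sigma(\hat x_i,\delta(x_i))$ we have $\Nt_ru(\zeta)>\tau$ and $\mu(3B_i)\leq(7\delta(x_i))^n\Car_{r'}H(\zeta)$. Therefore
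\[
\mu(K)\lesssim\sum_i\int_{\Sigma_i}\Car_{r'}H\,d\sigma\leq\int_{\{\Nt_ru>\tau\}}\Car_{r'}H\,d\sigma.
\]
Take the supremum over $K$, integrate in $\tau$, and apply H\"older's inequality.

\textbf{Proof of (b).} Suppose first that $r>1$. The implicit constants below do not depend on $r$. The set $E_x=\{\xi\in\pom:x\in\gamma(\xi)\}$ has measure $\approx\delta(x)^n$, and it lies in $\Sigma(\xi,(2+\alpha)t)$ when $\xi\in\pom$ and $x\in B(\xi,t)$. So Fubini's theorem gives, for any $f$,
\begin{equation}\label{eq.area}
\Car_{r'}f\lesssim\M(\mathcal Af),\qquad\text{where}\quad\mathcal Af(\xi):=\int_{\gamma(\xi)}W_{r'}f\;\delta^{-n}\,dm.
\end{equation}

We claim that $\|\mathcal AH\|_{p'}\lesssim1$. By \eqref{eq.local} and mollification, the hypothesis on $H$ extends to all $u\in L^r(\Omega)$ with compact support in $\Omega$. Given $0\leq h\in L^p(\sigma)$ and a compact $K\subset\Omega$, define
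\[
k(x)=\frac{\one_K(x)}{\delta(x)^n}\int_{E_x}h\,d\sigma,\qquad
\phi_x=\one_{B_x}\sgn(H)\Big(\frac{|H|}{W_{r'}H(x)}\Big)^{r'-1},\qquad
u=\int_K\frac{k(x)\,\phi_x}{m(B_x)}\,dm(x),
\]
with $\phi_x=0$ if $W_{r'}H(x)=0$. Then $\int|\phi_x|^r\,dm\leq m(B_x)$ and $\int\phi_xH\,dm=m(B_x)W_{r'}H(x)$. Hence $u$ is a compactly supported $L^r$ function with $\int uH\,dm=\int k\,W_{r'}H\,dm$.

Let $z\in\gamma(\xi)$. If $B_x$ meets $B_z$, then $\delta(x)\approx\delta(z)$ and $|x-z|\leq2\delta(z)$, so that $k(x)\lesssim\M h(\xi)$ and $W_r\phi_x(z)\lesssim1$. For all other $x$ we have $W_r\phi_x(z)=0$. Minkowski's inequality gives $W_ru(z)\lesssim\M h(\xi)$. Therefore
\[
\int_\Omega k\,W_{r'}H\,dm\leq\|\Nt_ru\|_p\lesssim\|h\|_p.
\]
As $K$ exhausts $\Omega$, the left side increases to $\int_{\pom}h\,\mathcal AH\,d\sigma$. This proves the claim, and \eqref{eq.area} gives $\|\Car_{r'}H\|_{p'}\lesssim1$.

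By dominated convergence, $\|\mathcal A(H\one_{\Omega\setminus K})\|_{p'}\to0$ as $K$ exhausts $\Omega$. So $H\one_K\to H$ in the Carleson norm, by \eqref{eq.area}. Each $H\one_K$ is the limit in that norm of its mollifications, by \eqref{eq.local}. Thus $H\in\bC_{r',p'}$.

If $r=1$, the hypothesis also holds with any $s>1$ in place of $r$, because $\Nt_1u\leq\Nt_su$. Hence $\|\Car_{s'}H\|_{p'}\lesssim1$ uniformly in $s$. Since $W_{s'}H\uparrow W_\infty H$ as $s\downarrow1$, monotone convergence finishes the proof.
\end{proof}

\end{document}
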